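# The approximability of maximum edge-colored clustering

Claude

*Autonomous unpublished manuscript*

**Abstract.** In MaxECC we color the vertices of an edge-colored hypergraph of rank $r$. The goal is to maximize the weight of the edges whose vertices all receive the edge's color. We show that the approximation threshold is exactly $1/r$ for every $r\ge2$, and is $1/2$ even on simple unweighted bipartite graphs.

We then give a semidefinite rounding whose ratio exceeds $1/r$ for every value of the color degree $d$, the largest number of colors at a vertex. Its ratio is at least $\frac{d+1}{r(d-1)+5}$, and it is Unique-Games-hard to beat $\frac{d+1}{r(d-1)+1}$. For all $r,d\ge2$ the algorithm also beats the integrality ratio of the standard linear program, which we show is exactly $\frac{d}{r(d-1)+1}$.

## 1. Introduction

An instance of MaxECC is a hypergraph $(V,E)$ with edges of size at most $r$, weights $w_e\ge0$, and edge colors $\ell(e)\in[k]$. A coloring $\lambda:V\to[k]$ *satisfies* $e$ if $\lambda(v)=\ell(e)$ for all $v\in e$. The goal is to maximize the satisfied weight. Isolated vertices are ignored.

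Let $C(v)$ be the set of colors of the edges at $v$. The *color degree* is $\max_v|C(v)|$. It is at most $k$ and at most the maximum degree. Throughout, $r\ge2$ bounds the rank, $d\ge2$ bounds the color degree, and
$$N=r(d-1).$$

The *standard LP* maximizes $\sum_e w_ez_e$ over $x,z\ge0$, subject to $\sum_{c\in C(v)}x_{v,c}=1$ for all $v$ and $z_e\le x_{v,\ell(e)}$ for all $v\in e$.

### Previous results

**Algorithms.** Angel et al. [2] introduced the problem for graphs. Crane, Stanley, Sullivan and Veldt [7] obtained the ratio $(2/\mathrm e)^r/(r+1)$ for hypergraphs and $154/405$ for graphs. Srinivasan, Srinivasan and Wu [18] improved both to $(1-\mathrm e^{-r})/r$, which is about $0.432$ for graphs.

A stronger bound is known under another name. If colors are viewed as bidders, MaxECC is welfare maximization with hypergraph-$r$ valuations. For that problem Abraham, Babaioff, Dughmi and Roughgarden [1, Theorem 4.1] obtain the ratio $1/r$ from the standard LP. We therefore take $1/r$ as the bound to beat.

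**Limits.** Alhamdan and Kononov [3] proved inapproximability beyond $241/248$ for graphs. Giving each edge its own color shows that MaxECC contains $r$-set packing. Hence the ratio $(4+\varepsilon)/r$ is NP-hard under randomized reductions for large $r$ [19, 20]. Projective planes show that the LP's integrality ratio is at most $1/(r-1+1/r)$ when $r-1$ is a prime power (see [9]).

### New results

**Theorem 1 (algorithm).** For all $r,d\ge2$, which may be part of the input, MaxECC has a randomized polynomial-time algorithm with expected approximation ratio at least
$$\max\left\{\frac{d+1}{N+5},\ \frac{d}{N+0.97}\right\}>\frac1r .$$
For graphs the ratio is also at least $\frac12+\frac{\ln2}{2d}\left(1-\frac1d\right)^2$.

As is customary, we suppress the factor $1-\varepsilon$ lost to finite precision in semidefinite programming.

**Theorem 2 (the LP).** For all $r,d\ge2$, the infimum of $\mathrm{OPT}/\mathrm{LP}$ over instances of rank at most $r$ and color degree at most $d$ is exactly $d/(N+1)$.

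**Theorem 3 (hardness for each $r$ and $d$).** Assume the Unique Games Conjecture. For all fixed $r,d\ge2$ and $\varepsilon>0$, it is NP-hard to approximate MaxECC within $\frac{d+1}{N+1}+\varepsilon$.

A proof of the conjecture was recently announced [16]. We keep it as an explicit hypothesis. The next theorem does not need it.

**Theorem 4 (the threshold in terms of $r$).** For every fixed $r\ge2$ and $\varepsilon>0$, it is NP-hard to approximate MaxECC within $1/r+\varepsilon$. This holds for unweighted, $r$-uniform, $r$-partite hypergraphs in which any two edges share at most one vertex. The maximum degree and the number of colors can be bounded in terms of $r$ and $\varepsilon$.

Theorem 4 shows that no constant ratio depending only on $r$ can exceed $1/r$. Theorems 1 and 3 determine how much more is possible for each $d$. Let $\alpha^*(r,d)$ be the supremum of the ratios achievable in randomized polynomial time. Assuming the Unique Games Conjecture and $\mathrm{NP}\not\subseteq\mathrm{BPP}$,
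$$\frac{r(d-1)+1}{d+1}\ \le\ \frac1{\alpha^*(r,d)}\ \le\ \frac{r(d-1)+5}{d+1}.$$
So for each fixed $d$ we have $\alpha^*(r,d)\sim\frac{d+1}{(d-1)r}$ as $r\to\infty$. For $d=2$, for example, the ratio improves from $1/r$ to $3/(r+5)$, and $3/(r+1)$ cannot be beaten. For graphs, $\alpha^*(2,d)=\frac12+\Theta(1/d)$.

We do not determine the additive constant between 1 and 5. Specialized algorithms also remain better in some small cases. These include the reduction to Max 2-AND for $r=d=2$ [2], and the ratio $1/\lceil k/2\rceil$ of [18] when $k$ is small compared with $r$.

### Sources of the techniques

Our rounding starts from the exponential-clock form [5] of Kleinberg–Tardos rounding [14]. The new step is to compare the clocks pairwise, with log-normal handicaps computed from the semidefinite solution.

Theorem 3 uses the dictatorship-test framework of [12] and the invariance principle, with a new test distribution.

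Theorem 4 builds on the coverage gap of Feige [8] and of Feige, Lovász and Tetali [10]. Cardinal and Dumeunier [6] used that gap to bound sums of powers of part sizes in set cover. We transfer their argument to MaxECC and then sparsify the instance.

## 2. The algorithm

### 2.1 The relaxation

The variables are a unit vector $u_0$, vectors $u_{v,c}$ for $c\in C(v)$, and vectors $y_e$ for $e\in E$. Maximize $\sum_e w_e\|y_e\|^2$ subject to
$$\sum_{c\in C(v)}u_{v,c}=u_0,\qquad \langle u_{v,c},u_{v,j}\rangle=0\quad(c\ne j),$$
$$\langle y_e,u_0\rangle=\|y_e\|^2,\qquad \langle y_e,u_{v,j}\rangle=0\quad(v\in e,\ j\ne\ell(e)).$$

Some optimal coloring has $\lambda(v)\in C(v)$ for all $v$. It gives a feasible solution of the same value in which every vector is $0$ or $u_0$. So this program is a relaxation.

Put $x_{v,c}=\|u_{v,c}\|^2=\langle u_{v,c},u_0\rangle$ and $z_e=\|y_e\|^2$. Then $\sum_cx_{v,c}=1$. For $v\in e$ and $c=\ell(e)$,
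$$\langle y_e,u_{v,c}\rangle=z_e,\qquad x_{v,c}-z_e=\|u_{v,c}-y_e\|^2\ge0 .$$

### 2.2 The rounding

**Lemma 5.** Let $0\le\gamma\le\Gamma\le1$ with $\Gamma>0$. A feasible solution can be rounded in polynomial time so that every edge $e$ with $z=z_e>0$ is satisfied with probability $P_e$, where
$$\frac1{P_e}\le \exp(\gamma)+N\Big(1-\frac1d\Big)^{\gamma}\Big(\frac{1-z}{(d-1)z}\Big)^{\Gamma}.\tag{1}$$
For $\gamma=0$ the same holds for any feasible solution of the standard LP.

*Proof.* Define
$$\varphi(s)=s^\Gamma(1+s)^{-\gamma}=\Big(\frac s{1+s}\Big)^{\gamma}s^{\Gamma-\gamma}\,1^{1-\Gamma}.$$
This is a weighted geometric mean of nonnegative concave functions, so it is concave. Also $\varphi(0)=0$ and $\varphi'>0$ on $(0,\infty)$. Its tangent line $a_0+a_1s$ at $s=1/(d-1)$ therefore has $a_0\ge0$ and $a_1>0$, and lies above $\varphi$.

**Quantities at a vertex.** Fix a vertex $v$ and omit it from the notation. Call $c$ *active* if $x_c>0$. If only one color is active, give $v$ that color. Otherwise $0<x_c<1$ for every active $c$. For distinct active $c,j$ define
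$$o_c=\sqrt{\frac{x_c}{1-x_c}},\qquad \hat u_c=\frac{u_c-x_cu_0}{\sqrt{x_c(1-x_c)}},\qquad s_{cj}=o_co_j,\qquad m_{cj}=a_0+a_1\frac{x_j}{1-x_c}.$$
The $\hat u_c$ are unit vectors, and $\langle\hat u_c,\hat u_j\rangle=-s_{cj}$. By Cauchy–Schwarz,
$$\sqrt{m_{cj}m_{jc}}\ge a_0+a_1s_{cj}\ge\varphi(s_{cj}).\tag{2}$$
Since at most $d$ colors are active,
$$\sum_{j\ne c}m_{cj}\le(d-1)a_0+a_1=(d-1)\,\varphi\Big(\frac1{d-1}\Big).\tag{3}$$
Finally put
$$h_{cj}=\sqrt{\frac{\gamma}{1+s_{cj}}}\,(\hat u_c-\hat u_j),\qquad K_{cj}=\Big(\frac{o_j}{o_c}\Big)^{\Gamma}\sqrt{\frac{m_{cj}}{m_{jc}}}.$$
Then $\|h_{cj}\|^2=2\gamma$, $h_{jc}=-h_{cj}$, and $K_{cj}K_{jc}=1$.

**The random coloring.** Draw a standard Gaussian vector $g$ and, independently, a rate-one exponential variable $T_c$ for each color $c$. All vertices share these variables. At $v$, set
$$R^v_{cj}=K_{cj}\exp(-\langle g,h_{cj}\rangle).$$
Give $v$ the active color $c$ if $T_j>R^v_{cj}T_c$ for every other active color $j$. Since $R^v_{cj}R^v_{jc}=1$, at most one color qualifies. If none does, color $v$ arbitrarily.

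**Analysis.** Fix an edge $e$ of color $c$. If $z=1$, then $c$ is the only active color at each vertex of $e$, so $P_e=1$. Assume $0<z<1$. Then $c$ is active at every $v\in e$. Put
$$F=\sum_{v\in e}\ \sum_{j\ne c\text{ active at }v}R^v_{cj}.$$
Given $g$ and $T_c$, all the comparisons needed for $e$ succeed with probability $\exp(-T_c\sum_j\max_vR^v_{cj})\ge\exp(-T_cF)$. Here undefined terms $R^v_{cj}$ count as zero. Integrating over $T_c$ gives $P_e\ge\mathbb E\,[1/(1+F)]$.

Let
$$\theta=\sqrt{\frac z{1-z}},\qquad \hat y=\frac{y_e-zu_0}{\sqrt{z(1-z)}},\qquad q=\exp(\sqrt\gamma\,\langle g,\hat y\rangle).$$
The vector $\hat y$ is a unit vector, so $(\mathbb Eq)^2=\exp(\gamma)$ and $\mathbb Eq^2=\exp(2\gamma)$. Cauchy–Schwarz gives
$$(\mathbb Eq)^2\le\mathbb E\Big[\frac1{1+F}\Big]\cdot\mathbb E[q^2(1+F)].$$
Hence
$$\frac1{P_e}\le\exp(\gamma)+\exp(-\gamma)\,\mathbb E[q^2F].\tag{4}$$

Consider one term $(v,j)$ of $F$, and write $s=s_{cj}$. The constraints give $\langle\hat y,\hat u_c\rangle=\theta/o_c$ and $\langle\hat y,\hat u_j\rangle=-\theta o_j$. Thus
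$$\langle\hat y,h_{cj}\rangle=\sqrt\gamma\,t,\qquad\text{where } t=\frac{\theta\sqrt{1+s}}{o_c}.$$
It follows that
$$\exp(-\gamma)\,\mathbb E[q^2R^v_{cj}]=K_{cj}\exp\Big(-\gamma+\tfrac12\|2\sqrt\gamma\,\hat y-h_{cj}\|^2\Big)=K_{cj}\exp\big(2\gamma(1-t)\big).$$

We have $\exp(1-t)\le1/t$. Also $\theta\le o_c$, because $z\le x_c$. The last expression is therefore at most
$$K_{cj}\Big(\frac{o_c}\theta\Big)^{2\gamma}(1+s)^{-\gamma}\le K_{cj}\Big(\frac{o_c}\theta\Big)^{2\Gamma}(1+s)^{-\gamma}=\theta^{-2\Gamma}\varphi(s)\sqrt{\frac{m_{cj}}{m_{jc}}}\le\theta^{-2\Gamma}m_{cj},$$
where the final step is (2).

Sum over $j$ using (3), and then over the at most $r$ vertices of $e$. Since $\varphi(1/(d-1))=(d-1)^{-\Gamma}(1-1/d)^\gamma$, inequality (4) yields (1).

If $\gamma=0$, then $h_{cj}=0$ and $q=1$, so only the LP constraints on $x$ and $z$ are used. ∎

### 2.3 Proof of Theorem 1

If $z_e/P_e\le\rho$ whenever $z_e>0$, then the rounding has ratio at least $1/\rho$. We run it with the following parameter choices and return the best coloring.

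**First choice.** Let $0\le\gamma\le(1-1/d)\ln2$, and put
$$N'=N(1-1/d)^\gamma,\qquad \rho=\frac{\exp(\gamma)+N'}{d},\qquad \Gamma=\frac{(d-1)\rho}{N'}.$$
Then $\Gamma\ge1-1/d\ge\gamma$. The condition $\Gamma\le1$ is equivalent to $\gamma\big(1+\ln\frac d{d-1}\big)\le\ln r$. It holds because $1+\ln\frac d{d-1}\le\frac d{d-1}$.

By (1) and the weighted AM–GM inequality,
$$\begin{aligned}\frac z{P_e}&\le z\exp(\gamma)+N'z^{1-\Gamma}\Big(\frac{1-z}{d-1}\Big)^\Gamma\\&\le z\big(\exp(\gamma)+N'(1-\Gamma)\big)+(1-z)\frac{N'\Gamma}{d-1}=\rho .\end{aligned}$$
The ratio is therefore at least
$$\frac{d}{\exp(\gamma)+N(1-1/d)^\gamma}.\tag{5}$$
We use three values of $\gamma$.

* For $\gamma=0$, (5) equals $d/(N+1)$. This bound holds relative to the standard LP.
* For $\gamma=1/5$ we have $\exp(\gamma)<1.222$. If $d=2$, then $N-N'\ge2(1-2^{-1/5})>0.258$. If $d\ge3$, Bernoulli's inequality gives $N-N'\ge N/(5d)\ge4/15>0.258$. So (5) exceeds $d/(N+0.97)$.
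* For $r=2$ and $\gamma=(1-1/d)\ln2$, the denominator of (5) is at most
$$2+2(d-1)(1-\gamma/d)=2d-2(1-1/d)^2\ln2 .$$
This gives the stated bound for graphs.

**Second choice.** Now let $\rho=(N+5)/(d+1)$. If $\rho<4$, then $N+1<4d$. This is equivalent to $d/(N+1)>1/\rho$, so the first choice suffices.

Assume $\rho\ge4$. Take $\gamma=\Gamma=d/(d+1)$ and put $\beta=(N+5)/N$. By (1) and AM–GM,
$$\begin{aligned}\frac z{P_e}&\le z\exp(1)+N\big(z\beta^{-d}\big)^{\frac1{d+1}}\Big(\frac{\beta(1-z)}d\Big)^{\frac d{d+1}}\\&\le z\exp(1)+\frac N{d+1}\big(z\beta^{-d}+\beta(1-z)\big)\\&=z\big(\exp(1)+\rho\beta^{-(d+1)}\big)+(1-z)\rho .\end{aligned}$$
Here $\beta^{-(d+1)}=\big(1-\frac5{N+5}\big)^{d+1}\le\exp(-5/\rho)$. Moreover
$$\rho\big(1-\exp(-5/\rho)\big)=\int_0^5\exp(-t/\rho)\,dt\ge4\big(1-\exp(-5/4)\big)>2.85>\exp(1).$$
So the coefficient of $z$ is at most $\rho$, and $z/P_e\le\rho$. ∎

## 3. The integrality ratio of the LP

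A *random star* over a probability space $\Omega$ is generated as follows.

1. Draw a center $\omega\in\Omega$.
2. Independently for each $i\in[r]$, draw a uniform position $j_i\in[d]$. Form $S_i\in\Omega^d$ by putting $\omega$ in position $j_i$ and fresh independent samples in the other positions.

A star uses $N+1$ samples. It is *proper* if they are distinct. Over the uniform space $[k]$, a star is improper with probability at most $(N+1)^2/k$.

Let $\Delta=\{y\in\mathbb R^d_{\ge0}:\sum_jy_j\le1\}$, and let $\mathbf 1_j\in\Delta$ be the $j$th basis vector. We will use the identity
$$p^r=r(r-1)\int_0^1\theta^{r-2}(p-\theta)_+\,d\theta\qquad(0\le p\le1).\tag{6}$$

**Lemma 6.** For every measurable $G:\Omega^d\to\Delta$, a random star satisfies
$$\mathbb E\prod_{i=1}^rG(S_i)_{j_i}\le\frac1{N+1}.$$

*Proof.* Put $p(\omega)=\mathbb E[G(S_1)_{j_1}\mid\omega]$. By conditional independence, the left side is $\mathbb Ep^r$.

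Let $X\subseteq\Omega$ have measure $t$, and let $S$ consist of $d$ independent samples. Then
$$\mathbb E[p\,1_X]=\frac1d\,\mathbb E\sum_jG(S)_j\,1_{S(j)\in X}\le\frac{1-(1-t)^d}d=\int_0^t(1-u)^{d-1}du .$$
(This is the necessary condition for reduced-form auctions; see [4].) Taking $X=\{p>\theta\}$ gives
$$\mathbb E(p-\theta)_+\le\int_0^1\big((1-u)^{d-1}-\theta\big)_+du .$$
By (6), $\mathbb Ep^r\le\int_0^1(1-u)^Ndu=1/(N+1)$. ∎

*Proof of Theorem 2.* The lower bound is (5) with $\gamma=0$.

For the upper bound, take vertex set $[k]^d$. Each proper star over $[k]$ gives an edge $\{S_1,\dots,S_r\}$, colored by the center and weighted by the probability of the star. The color degree is at most $d$. Setting every $z_e=1/d$ shows that the LP value is at least $(1-(N+1)^2/k)/d$.

Given a coloring $\lambda$, put $G(S)=\mathbf 1_j$ if $S$ has distinct entries and $\lambda(S)=S(j)$. Put $G(S)=0$ otherwise. Lemma 6 gives $\mathrm{OPT}\le1/(N+1)$. Let $k\to\infty$. ∎

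## 4. Proof of Theorem 3

### 4.1 Standard tools

A *unique game* is a biregular bipartite graph with sides $A,B$ and a permutation $\pi_{ab}$ of $[n]$ on each edge. A labeling $L$ satisfies $ab$ if $\pi_{ab}(L(a))=L(b)$. We use the following standard form of the conjecture [11, 13].

**Unique Games Conjecture.** For each $\eta>0$ there is an $n$ for which it is NP-hard to distinguish games in which a $1-\eta$ fraction of the edges can be satisfied from games in which at most an $\eta$ fraction can.

For $f:[d]^n\to\Delta$, let $f=\sum_{U\subseteq[n]}f^{=U}$ be the orthogonal (Efron–Stein) decomposition under the uniform measure. Put
$$\mathrm{Inf}^{\le D}_t(f)=\sum_{U\ni t,\ |U|\le D}\|f^{=U}\|_2^2 .$$
This is a convex function of $f$. Since $\|f\|_2\le1$, it is at most 1, and its sum over $t$ is at most $D$. The *influence* of coordinate $t$ is the same sum without the restriction on $|U|$.

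**Invariance principle** ([15]; for vector-valued polynomials and Lipschitz tests, [21]). Fix a finitely supported mean-zero random vector $X$, a Lipschitz function $\Psi:\mathbb R^m\to\mathbb R$, an integer $D$, and $\delta>0$. Let $Y$ be a centered Gaussian vector with the covariance of $X$. There is $\tau>0$ such that the following holds for all $n$.

Let $X_1,\dots,X_n$ and $Y_1,\dots,Y_n$ be independent copies of $X$ and $Y$. Let $Q$ be an $\mathbb R^m$-valued polynomial of degree at most $D$, with each monomial containing at most one variable from each of the $n$ blocks. Suppose each output coordinate of $Q(X_1,\dots,X_n)$ has variance at most 1 and all influences at most $\tau$. Then
$$\big|\mathbb E\Psi(Q(X_1,\dots,X_n))-\mathbb E\Psi(Q(Y_1,\dots,Y_n))\big|\le\delta .$$

The principle is usually stated for $X$ with orthonormal coordinates. A linear change of variables gives the form above.

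### 4.2 The test distribution

Let $\mathcal U$ be the uniform distribution on $[d]$, and let $\delta_j$ be the point mass at $j$. Put
$$\nu_j=\Big(1+\frac1d\Big)\mathcal U-\frac1d\,\delta_j .$$
This is a probability distribution, since $\nu_j(j)=1/d^2\ge0$.

For $\mathbf j=(j_1,\dots,j_r)$, define a distribution $\mu_{\mathbf j}$ on $[d]^r$ as follows.

* With probability $1/(d+1)$, output $\mathbf j$.
* Otherwise draw the coordinates independently from $\nu_{j_1},\dots,\nu_{j_r}$.

Every marginal of $\mu_{\mathbf j}$ is $\frac1{d+1}\delta_{j_i}+\frac d{d+1}\nu_{j_i}=\mathcal U$.

Let $\chi:[d]\to\mathbb R^{d-1}$ list an orthonormal basis of the mean-zero functions on $([d],\mathcal U)$. The mean of $\chi$ under $\nu_j$ is $-\chi(j)/d$. So for $(x_1,\dots,x_r)\sim\mu_{\mathbf j}$ and $i\ne l$,
$$\mathbb E\,\chi(x_i)\chi(x_l)^{\mathsf T}=\Big(\frac1{d+1}+\frac d{d+1}\cdot\frac1{d^2}\Big)\chi(j_i)\chi(j_l)^{\mathsf T}=\frac1d\,\chi(j_i)\chi(j_l)^{\mathsf T}.\tag{7}$$

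Now let $Z_1,\dots,Z_r\in\mathbb R^d$ be a random star over the standard Gaussian space $\mathbb R$, conditioned on having positions $\mathbf j$. Consider the vectors
$$d^{-1/2}\sum_{j=1}^dZ_i(j)\,\chi(j),\qquad i\in[r].\tag{8}$$
Each has identity covariance. Distinct $Z_i$ and $Z_l$ share only the entry $Z_i(j_i)=Z_l(j_l)$, so the cross-covariances are exactly (7). Hence **the vectors (8) have the same joint covariance as $(\chi(x_1),\dots,\chi(x_r))$.** This will let us apply Lemma 6.

### 4.3 The reduction

Fix a small rational $\delta>0$ and put $\xi=\delta/r$. Choose the remaining constants in this order:

* $k$ with $(N+1)^2/k\le\delta$;
* $D$ with $r(1-\xi)^D\le\delta$;
* $\tau$ from the invariance principle, as applied below;
* $\eta\le\min\{\delta/r,\ \delta\tau^2/(4Dk^d)\}$.

Given a unique game, take the vertex set $B\times[k]^d\times[d]^n$. For $x\in[d]^n$ define $x^{ab}$ by $x^{ab}(\pi_{ab}(t))=x(t)$. Generate an edge by the following experiment.

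1. Choose a uniform $a\in A$ and independent uniform neighbors $b_1,\dots,b_r$.
2. Choose a random star over $[k]$, with center $c$, tuples $S_i$ and positions $\mathbf j$.
3. Independently for each $t\in[n]$, draw $(x_1(t),\dots,x_r(t))\sim\mu_{\mathbf j}$.
4. Obtain $\tilde x_i$ from $x_i$ by independently resampling each entry from $\mathcal U$ with probability $\xi$.
5. If the star is proper, output the edge $\{(b_i,S_i,\tilde x_i^{ab_i}):i\in[r]\}$ with color $c$.

Each edge is weighted by its probability. The instance has polynomial size and rank $r$. Its color degree is at most $d$, because every color at $(b,S,x)$ is an entry of $S$.

**Completeness.** Suppose $L$ satisfies a $1-\eta$ fraction of the game. Give $(b,S,x)$ the color $S(x(L(b)))$. The experiment outputs a satisfied edge whenever all of the following hold:

* the star is proper;
* $L$ satisfies every $ab_i$;
* $x_i(L(a))=j_i$ for all $i$;
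* none of these $r$ entries is resampled.

Hence $\mathrm{OPT}\ge\frac1{d+1}-3\delta$.

**Soundness.** Suppose no labeling satisfies more than an $\eta$ fraction of the game. Fix a coloring $\lambda$. Put $f_{b,S}(x)=\mathbf 1_j$ if $S$ has distinct entries and $\lambda(b,S,x)=S(j)$. Put $f_{b,S}(x)=0$ otherwise. Define
$$F_{a,S}(x)=\mathbb E_{b\sim a}\,f_{b,S}(x^{ab}),\qquad H_{a,S}(x)=\mathbb E\,F_{a,S}(\tilde x)=\sum_U(1-\xi)^{|U|}F_{a,S}^{=U}(x).$$
Both functions take values in $\Delta$. The satisfied weight is at most $\mathbb E_a\mathrm{val}(a)$, where
$$\mathrm{val}(a)=\mathbb E\prod_{i=1}^rH_{a,S_i}(x_i)_{j_i}\le1$$
and the expectation is over steps 2 and 3.

Call $a$ *bad* if $\mathrm{Inf}_t^{\le D}(F_{a,S})>\tau$ for some $S$ and $t$.

*Few vertices are bad.* Label each bad $a$ with such a $t$. By convexity, at least a $\tau/2$ fraction of its neighbors $b$ have $\mathrm{Inf}^{\le D}_{\pi_{ab}(t)}(f_{b,S})\ge\tau/2$.

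For each $b$, at most $2Dk^d/\tau$ coordinates $t'$ have $\mathrm{Inf}_{t'}^{\le D}(f_{b,S})\ge\tau/2$ for some $S$. Label $b$ with a uniformly random one, if there is one. In expectation this labeling satisfies at least a $\Pr[a\text{ bad}]\cdot\tau^2/(4Dk^d)$ fraction of the game. Therefore $\Pr[a\text{ bad}]\le\delta$.

*The other vertices have small value.* Fix an $a$ that is not bad, and put
$$Q_S=\sum_{|U|\le D}(1-\xi)^{|U|}F_{a,S}^{=U}.$$
Regard $Q_S$ as a multilinear polynomial in the blocks $\chi(x(1)),\dots,\chi(x(n))$. Its output coordinates have variance at most 1 and influences at most $\tau$. Also $\|H_{a,S}-Q_S\|_2\le(1-\xi)^D$.

Let $\Pi$ be the Euclidean projection onto $\Delta$. It is 1-Lipschitz and fixes the values of $H_{a,S}$. Each $x_i$ is uniform given the star, and all factors lie in $[0,1]$. Replacing the factors one at a time gives
$$\mathrm{val}(a)\le\mathbb E\prod_i\big(\Pi Q_{S_i}(x_i)\big)_{j_i}+\delta .$$

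Condition on the star, and apply the invariance principle with
$$X_t=\big(\chi(x_i(t))\big)_{i\in[r]},\qquad Q=(Q_{S_1},\dots,Q_{S_r}),\qquad \Psi(y_1,\dots,y_r)=\prod_i(\Pi y_i)_{j_i}.$$
The law of $X_t$ and the function $\Psi$ depend only on $\mathbf j$, which takes $d^r$ values. So a single $\tau$, independent of $n$, works for all stars. At a further cost of $\delta$, we may replace each $X_t$ by an independent copy of the Gaussian vectors (8).

Now take $\Omega=[k]\times\mathbb R^n$, with the product of the uniform and standard Gaussian measures. Write an element of $\Omega^d$ as $(S,Z)$, where $S\in[k]^d$ and $Z\in\mathbb R^{d\times n}$. Define
$$G(S,Z)=\Pi\,Q_S\Big(\Big(d^{-1/2}\sum_jZ(j,t)\chi(j)\Big)_{t\in[n]}\Big)\in\Delta .$$
After averaging over the star in $[k]$, the Gaussian expectation is exactly the quantity in Lemma 6 for this $\Omega$ and $G$. Hence $\mathrm{val}(a)\le\frac1{N+1}+2\delta$.

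Including the bad vertices, $\mathrm{OPT}\le\frac1{N+1}+3\delta$. As $\delta\to0$, the ratio of soundness to completeness tends to $(d+1)/(N+1)$. ∎

## 5. Proof of Theorem 4

We use the hardness of Label Cover, which follows from the PCP theorem and parallel repetition [17] applied to 3SAT-5 [8]. An instance is a biregular bipartite graph with sides $A,B$ and maps $\pi_{ab}:\Sigma_A\to\Sigma_B$ on its edges. A labeling $L$ satisfies $ab$ if $\pi_{ab}(L(a))=L(b)$.

For every $\eta>0$, it is NP-hard to distinguish satisfiable instances from those in which at most an $\eta$ fraction of the edges can be satisfied. The degrees and alphabet sizes depend only on $\eta$.

### 5.1 A coverage gap

The next lemma is a bounded-size form of the gap in [8, 10]. We include its proof for completeness.

**Lemma 7.** For every $\delta\in(0,1)$ there is a constant $\Lambda$ for which the following problem is NP-hard. The input is an indexed family of subsets of $U$, all of the same size $s\le\Lambda$, with each element in at most $\Lambda$ sets. With $\kappa=|U|/s$, distinguish between:

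* **Yes:** some $\kappa$ of the sets partition $U$.
* **No:** for every $t$, any $t$ of the sets cover at most $(1-\exp(-t/\kappa)+\delta)|U|$ elements.

*Proof.* Choose, in this order:

* $T$ with $\exp(-T)\le\delta$;
* an integer $q\ge2$ with $(1-1/q)^{qx}\ge\exp(-x)-\delta/3$ for all $x\in[0,T]$;
* $h$ with $qT/h\le\delta/3$;
* $\eta$ with $q^2h^2\eta\le\delta/3$.

Given a Label Cover instance, let $U$ consist of all tuples $(b,a_1,\dots,a_q,y)$. Here $b\in B$, the $a_i$ are neighbors of $b$ with repetition allowed, and $y\in[q]^{\Sigma_B}$. For $a\in A$ and $\sigma\in\Sigma_A$ let
$$S_{a,\sigma}=\{(b,a_1,\dots,a_q,y):\ b\sim a,\ a_{y(\pi_{ab}(\sigma))}=a\}.$$
By biregularity, each set contains a $1/|A|$ fraction of $U$, so $\kappa=|A|$. The set sizes and element frequencies are bounded by constants.

If $L$ satisfies every edge, then a tuple lies in $S_{a,L(a)}$ exactly when $a=a_{y(L(b))}$. So these $\kappa$ sets partition $U$.

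Now suppose at most an $\eta$ fraction of the edges can be satisfied. Select $t=x\kappa$ sets. The claim is trivial if $x>T$, so assume $x\le T$. Let $\mathcal L(a)$ be the set of $\sigma$ for which $S_{a,\sigma}$ is selected.

Take a uniform element of $U$ and put $P_i=\pi_{a_ib}(\mathcal L(a_i))$. The element is covered exactly when $y(\sigma')=i$ for some $i$ and some $\sigma'\in P_i$. If the $P_i$ are pairwise disjoint, the probability over $y$ that it is uncovered is
$$(1-1/q)^{\sum_i|P_i|}\ge(1-1/q)^{\sum_i|\mathcal L(a_i)|}.$$
Each $a_i$ is uniform in $A$. By Jensen's inequality, the unconditional mean of the right side is at least $(1-1/q)^{qx}$.

It remains to bound the probability that the $P_i$ are not pairwise disjoint. By Markov's inequality, some $|\mathcal L(a_i)|$ exceeds $h$ with probability at most $qT/h$.

For fixed $i\ne l$, let $p$ be the probability that both lists have size at most $h$ and $P_i\cap P_l\ne\emptyset$. Label each $a$ with a random member of its list. Independently, label each $b$ by projecting a random member of the list of a random neighbor. Use arbitrary labels when a list is empty. In expectation this satisfies at least a $p/h^2$ fraction of the edges, so $p\le h^2\eta$.

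The uncovered fraction is therefore at least
$$(1-1/q)^{qx}-qT/h-q^2h^2\eta\ge\exp(-x)-\delta .\qquad∎$$

### 5.2 From coverage to MaxECC

Take an instance from Lemma 7. Greedily color its sets with at most $\Lambda^2$ colors so that intersecting sets get different colors.

Define $H_0$ on the vertex set $U\times[r]$. For each set $S$ and each $(u_1,\dots,u_r)\in S^r$, add the edge $\{(u_i,i):i\in[r]\}$ with the color of $S$. Parallel edges are allowed for now.

Put $W=\kappa s^r$. There are at most $\Lambda\kappa$ sets, so $H_0$ has at most $\Lambda W$ edges. Its degree is bounded by a constant. In the Yes case, coloring the vertices according to the partition gives $\mathrm{OPT}(H_0)\ge W$.

In the No case, fix a coloring. Let $p_{S,i}$ be the fraction of $u\in S$ for which $(u,i)$ has the color of $S$. For fixed $i$, the corresponding subsets of $U$ are disjoint. So any $t$ of the numbers $p_{S,i}$ sum to at most $\kappa(1-\exp(-t/\kappa)+\delta)$. For $0<\theta\le1$ this gives
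$$\sum_S(p_{S,i}-\theta)_+\le\kappa\max_{x\ge0}\big(1-\exp(-x)+\delta-\theta x\big)=\kappa(1-\theta+\theta\ln\theta+\delta).$$
By (6),
$$\sum_Sp_{S,i}^r\le\kappa\Big(1-\frac{r-1}r+r\delta\Big)=\kappa\Big(\frac1r+r\delta\Big).$$
The coloring satisfies $s^r\sum_S\prod_ip_{S,i}$ edges, and $\prod_ip_{S,i}\le\frac1r\sum_ip_{S,i}^r$ by AM–GM. Thus
$$\mathrm{OPT}(H_0)\le(1/r+r\delta)W.\tag{9}$$

### 5.3 Making any two edges share at most one vertex

Greedily partition the edges of $H_0$ into $J$ matchings, where $J$ is a constant. Put $\zeta=\delta/\Lambda$.

**Claim.** There are constants $n,M$ and disjoint sets $G_1,\dots,G_J\subseteq[n]^r$ such that:

1. distinct tuples in $\bigcup_jG_j$ agree in at most one coordinate;
2. $|G_j|\ge(1-\zeta)M$ for all $j$;
3. $|G_j\cap(X_1\times\dots\times X_r)|\le M\big(\prod_i\frac{|X_i|}n+\zeta\big)$ for all $j$ and all $X_1,\dots,X_r\subseteq[n]$.

*Proof.* Put $C=\lceil r/\zeta^2\rceil$ and $M=Cn$. Sample $M$ independent uniform tuples for each $j$. By Hoeffding's inequality, property 3 fails with probability at most $J2^{rn}\exp(-2\zeta^2M)$, which tends to 0 as $n\to\infty$.

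The expected number of pairs of samples that agree in two or more coordinates is at most $(JCr)^2$, independently of $n$. So for large $n$, some outcome has property 3 and at most $2(JCr)^2\le\zeta M$ such pairs. Delete one sample from each pair. ∎

The sets $G_j$ depend only on $r$ and $\delta$, so the reduction remains deterministic.

Define $H$ on $U\times[r]\times[n]$. For each edge $\{(u_i,i):i\in[r]\}$ in the $j$th matching and each $(t_1,\dots,t_r)\in G_j$, add the edge $\{(u_i,i,t_i):i\in[r]\}$ with the same color. Then $H$ is unweighted, $r$-uniform and $r$-partite. Its degree and its number of colors are bounded by constants.

Suppose two edges of $H$ share two vertices. By property 1 they use the same tuple, and hence the same matching. Their underlying edges in $H_0$ intersect, so they coincide. Thus distinct edges of $H$ share at most one vertex.

In the Yes case, give all $n$ copies of a vertex its color in $H_0$. Property 2 gives $\mathrm{OPT}(H)\ge(1-\zeta)MW$.

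In the No case, a coloring of $H$ defines a random coloring of $H_0$, in which each vertex independently takes the color of a uniformly random copy. By property 3 and (9),
$$\mathrm{OPT}(H)\le M\big(\mathrm{OPT}(H_0)+\zeta\Lambda W\big)\le\Big(\frac1r+(r+1)\delta\Big)MW .$$
For small enough $\delta$, the ratio of the two bounds is below $1/r+\varepsilon$. This proves Theorem 4. ∎
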